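\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{claim}{Claim}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ii}{\mathbf i}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Dihedral twisted Alexander polynomials]{Dihedral twisted Alexander polynomials of knots: factorization and realization}
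\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the factorization conjecture of Hirasawa and Murasugi for all 2-bridge knots. We then determine which polynomials occur as dihedral twisted Alexander polynomials of arbitrary knots. We give an exact answer in terms of hermitian matrices, and an answer up to a constant factor in terms of three arithmetic conditions.
\end{abstract}

\maketitle

%==========================================================
\section{Introduction}

Let $K\subset S^3$ be an oriented knot with exterior $X_K$ and group $\pi_K$. We normalize its Alexander polynomial $\De_K(t)$ to be symmetric with $\De_K(1)=1$. Wada's twisted Alexander polynomial \cite{Wa94} of a representation $\beta$ is denoted by $\De_K^\beta(t)$, and $\doteq$ means equality up to a factor $\pm t^k$. We fix an odd prime $p=2\ell+1$. A \emph{coloring} of $K$ is an epimorphism
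\[ \al\colon \pi_K\to D_p=\langle x,y\mid x^2=y^p=1,\ xyx=y^{-1}\rangle .\]

\subsection{The Hirasawa-Murasugi conjecture}

Let $\varrho$ be the permutation representation of $D_p$ of degree $p$. The following is \cite[Conjecture~B]{HM09}.

\medskip\noindent
\textbf{Conjecture B (Hirasawa-Murasugi).}
\emph{For every coloring $\al$ of $K$ there is an $f\in\ZZ[t^{\pm1}]$ such that}
\[ \De_K^{\varrho\circ\al}(t)\doteq\frac{\De_K(t)}{1-t}\,f(t)f(-t)
\quad\text{\emph{and}}\quad f(t)\equiv\Big(\frac{\De_K(t)}{1+t}\Big)^{\ell}\bmod p .\]

Hirasawa and Murasugi proved the factorization for 2-bridge knots whose group maps onto $\ZZ/2*\ZZ/p$ (\cite{HM09}, see also \cite{HM18}). Hoste and Shanahan \cite{HS13} proved the conjecture for further families of 2-bridge knots, including those of genus one. Boden and Friedl \cite[Theorem~2]{BF14} proved for all knots the resulting congruence for $\De_K^{\varrho\circ\al}$, which has since been extended to other groups \cite{IMS26}. They also showed that the factorization fails for $10_{164}$ and $p=3$. They left open whether it holds for all 2-bridge knots. Our first result settles this, including the congruence for $f$ itself.

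\begin{thm}\label{thm:2b}
Conjecture B holds for all 2-bridge knots and all odd primes. More generally, let $K$ have period two with quotient knot $\bar K$. If $p\nmid\De_{\bar K}(-1)$, then the factorization holds for every coloring of $K$. If $\De_{\bar K}=1$, then the congruence holds too.
\end{thm}

\subsection{The realization problem}

A stated aim of \cite{HM09} is to characterize these twisted polynomials. Since Conjecture B is false in general, we ask what the correct statement for all knots is.

Put $\zeta=e^{2\pi i/p}$, $\de=\zeta-\zeta^{-1}$, $E=\QQ(\zeta)$ and $F=\QQ(\zeta+\zeta^{-1})$. Let $\OO$ be the ring of integers of $F$ and $\pp=(\de^2)$ its prime above $p$, so that $\OO/\pp=\FF_p$. Define a representation $\rho$ of $D_p$ by
\[ \rho(x)=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad \rho(y)=\begin{bmatrix}\zeta&0\\0&\zeta^{-1}\end{bmatrix}.\]
Then $\varrho$ is the sum of the trivial representation and the $\ell$ Galois conjugates of $\rho$. Hence
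\begin{equation}\label{eq:total}
\De_K^{\varrho\circ\al}(t)\doteq\frac{\De_K(t)}{1-t}\,N_{F/\QQ}\big(\De_K^{\rho\circ\al}(t)\big),
\end{equation}
and it suffices to understand $\De_K^{\rho\circ\al}$. If $K$ has a coloring, then $p$ divides $\De_K(-1)$, so $e_K=\De_K(t)/(t+2+t^{-1})$ lies in $\FF_p[t^{\pm1}]$. There is a unique $h_{K,\al}\in\OO[s^{\pm1}]$ with
\[ \De_K^{\rho\circ\al}(t)\doteq(1-t^2)\,h_{K,\al}(t^2),\qquad h_{K,\al}(t^2)\equiv e_K(t)e_K(-t)\bmod\pp .\]
This is essentially known \cite{HKL10,BF14}, and it is reproved in Section~\ref{sec:surgery}.

Let $\La=\ZZ[\zeta][x^{\pm1}]$ be the skew Laurent ring with $xa=\bar ax$. It has the involution $a^*=\bar a$, $x^*=x^{-1}$, and the element $s=x^2$ is central. Let $\Phi$ be the $2$-dimensional representation of $\La$ with $\Phi(\zeta)=\rho(y)$ and $\Phi(x)=t\rho(x)$. The \emph{reduced norm} of a square matrix $A$ over $\La$ is $\Nrd A=\det\Phi(A)$, a Laurent polynomial in $s=t^2$. We write $A_0$ for the image of $A$ over $\La/\de\La=\FF_p[t^{\pm1}]$, where $x$ becomes $t$.

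\begin{thm}\label{thm:herm}
A Laurent polynomial $h$ equals $h_{K,\al}$ for some knot $K$ and coloring $\al$ if and only if $h=\Nrd A$ for a hermitian matrix $A$ over $\La$ with $\det A_0(1)=1/4\in\FF_p$.
\end{thm}

Our main result replaces the matrix by explicit conditions. We write $u=s+2+s^{-1}$, and $\hat F$ for the completion of $F$ at $\pp$.

\begin{thm}\label{thm:main}
Every $h=h_{K,\al}$ has the form $h(s)=g(u)$ with $g\in\OO[u]$, and it satisfies the following conditions.
\begin{enumerate}
\item $h=a\bar a-s\,b\bar b$ for some $a,b\in E[s^{\pm1}]$, where the bar conjugates the coefficients.
\item $g(0)$ is a square in $F$. If $g(0)=0$ and $p\equiv3\bmod4$, then $g'(0)$ is not a nonzero square in $\hat F$.
\item $g(z^2)\equiv e(z)e(-z)\bmod\pp$ for some nonzero $e\in\FF_p[z]$.
\end{enumerate}
Conversely, if $g\in\OO[u]$ and $h(s)=g(u)$ satisfy \textup{(1)--(3)}, then $h_{K,\al}=c\,h$ for some knot $K$, coloring $\al$ and constant $c\in F^\times$.
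\end{thm}

Theorem~\ref{thm:main} thus determines exactly which multisets of zeros occur. Condition (1) is what survives of Conjecture B: if $a$ and $b$ are real, it reads $h(t^2)=(a+tb)(a-tb)$. Lemma~\ref{lem:norm} restates it as a condition on the roots of $h$. For the knot $10_{164}$ of \cite{BF14} one has $g=16-3u=\Nrd\big(4+\de(x+x^{-1})\big)$.

The constant $c$ cannot be removed, even if one adds the normalization $e(2)=1/4$ that knots satisfy.

\begin{prop}\label{prop:const}
Let $p=3$ and $g=1+u^2(u-1)^2(u-4)(u-6)$. Then \textup{(1)--(3)} hold, with $e(2)=1/4$, but $g(u)$ is not of the form $h_{K,\al}$.
\end{prop}

We do not have a description of the possible constants other than Theorem~\ref{thm:herm}.

Boden and Friedl observed that the factorization in Conjecture B always exists over $\CC$, and asked for the smallest ring of coefficients that is needed. There is no bound on it, and in particular the conjecture fails for every $p$.

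\begin{cor}\label{cor:field}
For every odd prime $p$ and every $r$ there is a knot $K$ with a coloring $\al$ such that the coefficients of any $f\in\CC[t^{\pm1}]$ with $\De_K^{\varrho\circ\al}\doteq\frac{\De_K(t)}{1-t}f(t)f(-t)$ generate a field of degree at least $2^r$ over $\QQ$.
\end{cor}

\subsection*{Organization of the paper}

Section~\ref{sec:basic} collects facts about torsion. Section~\ref{sec:2b} proves Theorem~\ref{thm:2b} by the covering argument of Murasugi \cite{Mu71} and Hillman, Livingston and Naik \cite{HLN06}. The formulas of \cite{HLN06} concern representations lifted from the quotient knot, whereas ours extends only to the quotient link.

Section~\ref{sec:surgery} proves Theorem~\ref{thm:herm} and Corollary~\ref{cor:field}. The realization by surgery follows Levine \cite{Le65}. The use of twist knots as base knots for colored surgery is due to Kricker and Moskovich \cite{KM09}, and the use of bordism to Litherland and Wallace \cite{LW08}.

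Section~\ref{sec:alg} proves Theorem~\ref{thm:main} and Proposition~\ref{prop:const}. Its use of invariant lattices is modelled on Bayer-Fluckiger and Taelman \cite{BT20}. The square in (2) is a quaternionic relative of the results of \cite{AV23} on symplectic torsion.

%==========================================================
\section{Twisted Alexander polynomials}\label{sec:basic}

\subsection{Definition and basic properties}

For a compact $3$-manifold $Z$ and a representation $\Psi$ of $\pi_1(Z)$ over a field, let $\tau(Z;\Psi)$ be the Reidemeister torsion. We set it equal to $0$ if the twisted complex is not acyclic. For a link exterior our convention is
\begin{equation}\label{eq:wada}
\tau(Z;\Psi)=\det\Psi(B)/\det(1-\Psi(\mu)),
\end{equation}
where $B$ is the Fox matrix of a Wirtinger presentation with the column of the meridian $\mu$ deleted. So $\De_K^\beta\doteq\tau(X_K;t^\phi\beta)$, where $\phi\colon\pi_K\to\ZZ$ is the abelianization. The following facts are standard \cite{Tu01,FV10}. The equalities hold up to the usual indeterminacy, which for us is always $\pm t^k$.

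\begin{lemma}\label{lem:tors}
\begin{enumerate}
\item Torsion is multiplicative under direct sums of representations.
\item In characteristic $\ne 2$, the double cover $\tilde Z$ defined by $\psi\colon\pi_1(Z)\to\{\pm1\}$ has $\tau(\tilde Z;\Psi)=\tau(Z;\Psi)\,\tau(Z;\psi\Psi)$.
\item If $C\subset Z$ is a knot with $\det(1-\Psi(C))\neq0$, then removing a neighborhood of $C$ multiplies the torsion by $\det(1-\Psi(C))$.
\item Over $\CC[t^{\pm1}]$, a nonzero torsion is, up to a unit, the alternating product of the orders of the homology modules, with $H_1$ in the numerator.
\end{enumerate}
\end{lemma}

\subsection{Dihedral representations}

Conjugating $\Phi$ by $\diag(1,-1)$ replaces $t$ by $-t$, and conjugating it by $\rho(x)$ conjugates the coefficients. So $\Nrd A\in\OO[s^{\pm1}]$. Modulo $\de$ the representation $\rho$ becomes $1\oplus\det\rho$. For $a,b\in E[s^{\pm1}]$ and any square matrix $A$ over $\La$ we get
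\begin{equation}\label{eq:nrd}
\begin{gathered}
\Nrd(a+bx)=a\bar a-s\,b\bar b,\qquad (\Nrd A^*)(s)=(\Nrd A)(s^{-1}),\\
\Nrd A\equiv\det A_0(t)\det A_0(-t)\bmod\pp .
\end{gathered}
\end{equation}
We write $R=\La\otimes\QQ$. This ring is left and right Euclidean.

Let $\Ga=\langle x,y\mid y^p=1,\ xyx^{-1}=y^{-1}\rangle$. A coloring $\al$ and the map $\phi$ combine to an epimorphism $\pi_K\to\Ga$. It kills the longitude, so it is defined on the zero surgery $M_K$. Sending $y$ to $\zeta$ gives a surjection $\ZZ[\Ga]\to\La$ that respects the involutions. By Lemma~\ref{lem:tors}(3),
\begin{equation}\label{eq:closed}
\De_K^{\rho\circ\al}(t)\doteq(1-t^2)\,\tau(M_K;\Phi).
\end{equation}

%==========================================================
\section{Conjecture B for 2-bridge knots}\label{sec:2b}

\begin{prop}\label{prop:period}
Let $K$ have period two with quotient $\bar K$, and suppose that $p\nmid\De_{\bar K}(-1)$. For every coloring $\al$ there is an $f_1\in\OO[t^{\pm1}]$ with
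\[ \De_K^{\rho\circ\al}(t)\doteq f_1(t)f_1(-t),\qquad f_1(t)\equiv\frac{\De_K(t)}{1+t}\cdot\frac{\De_{\bar K}(-t)}{\De_{\bar K}(t)}\bmod\pp .\]
\end{prop}

\begin{proof}
Let $C$ be the axis, $L=\bar K\cup\bar C$ the quotient link and $Y$ its exterior. The linking number $r$ of $L$ is odd, and we may take it positive. It is also the linking number of $K$ and $C$. On $\pi_1(Y)$ let $\phi$ be the linking number with $\bar K$, let $\sigma=(-1)^\phi$, and let $\psi$ be $-1$ raised to the linking number with $\bar C$. The double cover $\tilde Y$ defined by $\psi$ is the exterior of $K\cup C$. The formulas of Torres and Murasugi (see \cite[Section~1]{HLN06}) state that
\begin{equation}\label{eq:mur}
\De_L(t,1)\doteq\frac{1-t^r}{1-t}\De_{\bar K}(t),\qquad \De_K(t)\doteq\De_{\bar K}(t)\De_L(t,-1).
\end{equation}

\begin{claim}
The restriction of $\al$ to $\pi_1(\tilde Y)$ extends to $\bar\al\colon\pi_1(Y)\to D_p$ with $\det\rho\bar\al=\sigma\psi$.
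\end{claim}

Write $D_p=\FF_p\rtimes\{\pm1\}$. Then $\al=(c,\sigma)$ for a cocycle $c$ with values in the twisted module $\FF_p^\sigma$. Pullback gives an isomorphism
\[ H^1(Y;\FF_p^\sigma)\oplus H^1(Y;\FF_p^{\sigma\psi})\cong H^1(\tilde Y;\FF_p^\sigma).\]
The first summand vanishes, because $\tau(Y;\sigma)=\pm\De_L(-1,1)=\pm\De_{\bar K}(-1)$ is nonzero in $\FF_p$. Coboundaries on $\tilde Y$ extend to $Y$. So $c$ extends to a cocycle $\bar c$ with values in $\FF_p^{\sigma\psi}$, and $\bar\al=(\bar c,\sigma\psi)$ proves the claim.

Put $T(t)=\tau(Y;t^\phi\rho\bar\al)$. By \eqref{eq:wada} we have $(1-t^2)T\in\OO[t^{\pm1}]$ and
\begin{equation}\label{eq:Tmod}
T(t)\equiv\pm t^k\De_L(t,1)\De_L(-t,-1)\bmod\pp .
\end{equation}
In particular $T\neq0$. Since $\rho\otimes\det\rho\cong\rho$, the claim gives $\psi\cdot\rho\bar\al\cong\sigma\cdot\rho\bar\al$. Since $r$ is odd, $\al(C)$ is a reflection. Lemma~\ref{lem:tors}(2) and (3) now yield
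\begin{equation}\label{eq:TT}
T(t)T(-t)\doteq(1-t^{2r})\,\De_K^{\rho\circ\al}(t).
\end{equation}

\begin{claim}
$T$ is a Laurent polynomial divisible by $1-t^r$.
\end{claim}

Over $\CC[t^{\pm1}]$ we have $H_0(Y)=0$, because $\rho(y)-1$ is invertible. We have $H_2(Y)=0$, because this module is both free and torsion. So $T$ is the order of $H_1(Y)$, and $Y$ is acyclic at every $t_0$ with $T(t_0)\ne0$.

Now let $t_0^r=1$. The meridian of $\bar C$ maps to a reflection, so the whole peripheral group of $\bar C$ maps to the group of order two that it generates. On this peripheral group $t_0^\phi=1$. Thus $t_0^\phi\rho\bar\al$ has an invariant vector on that boundary torus, and $\partial Y$ is not acyclic. The representation is unitary, so by duality $Y$ is not acyclic either. Hence $T(t_0)=0$, which proves the claim.

Division by monic polynomials preserves integrality, so $f_0=T/(1-t^r)$ lies in $\OO[t^{\pm1}]$. By \eqref{eq:TT} we have $\De_K^{\rho\circ\al}\doteq f_0(t)f_0(-t)$. By \eqref{eq:mur} and \eqref{eq:Tmod}, a suitable $f_1=\pm t^kf_0(-t)$ satisfies the congruence.
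\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2b}]
For a periodic knot take $f=N_{F/\QQ}f_1$ and use \eqref{eq:total}. As $\pp$ is totally ramified, $f\equiv f_1^{\,\ell}$.

It remains to recall that a 2-bridge knot has period two with trivial quotient. Write it as a union of two rational tangles along a sphere with four punctures. The three standard rotations that permute the punctures in pairs extend over both tangles. One of them sends each puncture to the opposite one in the cyclic order along $K$. It exchanges the two arcs of each tangle, so it acts freely on $K$. The quotient of each tangle is a ball with one unknotted arc, so $\bar K$ is trivial.
\end{proof}

%==========================================================
\section{Surgery and hermitian matrices}\label{sec:surgery}

\subsection{Twist knots}

For $m>0$ let $K_m$ be the twist knot with group
\[ \langle a,b\mid aw^m=w^mb\rangle,\qquad w=ab^{-1}a^{-1}b,\]
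or its mirror image. Its Alexander polynomial is $m(t-2+t^{-1})+1$. We assume that $p$ divides $d=4m-1$. Then $K_m$ has colorings and $e_{K_m}=1/4$. Put $\La'=\La[(1-s)^{-1}]$.

\begin{lemma}\label{lem:twist}
For every coloring of $K_m$, the manifold $M=M_{K_m}$ is acyclic over $\La'$ and over $R$. Moreover $\tau(M;\Phi)\doteq\ep^2$ for a unit $\ep\in\OO$ with $\ep\equiv1/4\bmod\pp$.
\end{lemma}

\begin{proof}
After conjugating and renaming $\zeta$ we have $a\mapsto x$ and $b\mapsto x\zeta$, so $w\mapsto\zeta^2$. Put $\eta=\zeta^m$, so that $\eta^4=\zeta$, and let $\ep=(\eta-\eta^{-1})/(\eta^4-\eta^{-4})$. This is a cyclotomic unit, and $\ep^{-1}=\eta^3+\eta+\eta^{-1}+\eta^{-3}$. Also $1+w+\dots+w^{m-1}\mapsto\eta^{-3}\ep$. So the Fox derivative of the relator with respect to $a$ maps to
\[ 1+(x-1)\eta^{-3}\ep(1-\eta^4x^{-1})=\ep(\eta+\eta^3x)(1+x^{-1}).\]
Its reduced norm is $\ep^2(1-s)(1-s^{-1})$, so $\tau(M;\Phi)\doteq\ep^2$ by \eqref{eq:closed}. This element, $1-a$ and $1-b$ are all invertible in $\La'$. Hence $X_{K_m}$ and $M$ are acyclic over $\La'$.

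Over the principal ideal domain $R$ we have $H_0(M)=0$, and $H_1(M)$ is torsion. Duality gives $H_2(M)=H_3(M)=0$. Since the torsion is constant, $H_1(M)=0$ as well.
\end{proof}

\begin{lemma}\label{lem:bordism}
For every colored knot $K$, the manifold $M_K$ is obtained from some colored $M_{K_m}$ by surgery on a framed link whose components map trivially to $\Ga$, compatibly with the maps to $\Ga$.
\end{lemma}

\begin{proof}
The Wang sequence shows that $H_3(\ZZ/p)\to H_3(\Ga)=\Omega_3(B\Ga)$ is an isomorphism, since $x$ acts trivially on $H_3(\ZZ/p)$. Transfer to $\langle x^2\rangle\times\langle y\rangle$, followed by projection to $\langle y\rangle$, is then multiplication by $2$ on $H_3(\ZZ/p)=\ZZ/p$. So the class of $M_K$ is determined by the class in $H_3(\ZZ/p)$ of its double cover.

This cover is obtained from the double branched cover $\Sigma_K$ by surgery on the branch curve. Its class is therefore that of $(\Sigma_K,\chi)$, where $\chi\colon H_1(\Sigma_K)\to\ZZ/p$ is given by the coloring. That class is the self-linking of the element of $H_1(\Sigma_K)$ dual to $\chi$. For $K_m$ we have $\Sigma_{K_m}=\pm L(d,2)$, and a suitable coloring gives the value $\pm2d/p\in\ZZ/p$. Both signs occur, by taking mirror images, and $d/p$ runs through all residues as $m$ varies. So $M_K$ is bordant over $B\Ga$ to some $M_{K_m}$.

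Choose a connected bordism with handles of index $1$, $2$ and $3$. Both ends surject onto $\Ga$. So each $1$-handle is traversed once by a loop that maps trivially to $\Ga$, and surgery on this loop trades it for a $2$-handle. Doing the same from the other end removes the $3$-handles.
\end{proof}

\subsection{The surgery formula}

\begin{lemma}\label{lem:surgery}
Suppose that $M_K$ is obtained from $M=M_{K_m}$ by surgery on a link $J$ as in Lemma~\ref{lem:bordism}. Then there is a hermitian matrix $A$ over $\La$ with
\[ \tau(M_K;\Phi)\doteq\ep^2\Nrd A,\qquad e_K=\pm\tfrac14\det A_0 .\]
If the components of $J$ are null-homotopic, then $A$ is the image of their equivariant linking matrix.
\end{lemma}

\begin{proof}
Let $W$ be the trace of the surgery, and use coefficients in $\La'$ or in $R$. As $M$ is acyclic, $H_*(W)=H_*(W,M)$ is concentrated in degree $2$, and it is free on the cores of the handles. Let $A$ be the matrix of the intersection form in this basis. It is hermitian, and in the null-homotopic case it is the linking matrix. Its entries lie in $\La'\cap R=\La$.

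The module $H_2(W,M_K)$ is free on the cocores, and $A$ is the matrix of $H_2(W)\to H_2(W,M_K)$. Apply the multiplicativity of torsion to the pairs $(W,M)$ and $(W,M_K)$. With the representation $\Phi$ this gives the first formula. With $\La'\to\FF_p(t)$ it gives $\De_K\equiv\pm t^k\De_{K_m}\det A_0$, and $k=0$ by symmetry.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:herm}}

Let $(K,\al)$ be given. Take the matrix provided by Lemmas~\ref{lem:bordism} and~\ref{lem:surgery} and add a diagonal entry $\pm\ep$. This gives a hermitian $A$ with $\tau(M_K;\Phi)\doteq\Nrd A$ and $\det A_0=e_K$. By \eqref{eq:nrd} and \eqref{eq:closed}, the polynomial $h_{K,\al}$ exists and equals $\Nrd A$. Finally $e_K(1)=1/4$.

Conversely, let $A$ be as in the theorem. Fix a colored twist knot $K_m$ and put $A'=A\oplus(\ep^{-1})$. The symmetric matrix $A_0'(1)$ has determinant $1$, so it is congruent to the identity by a matrix of determinant $1$. Lifting this matrix to $\mathrm{SL}_n(\ZZ)$, we may assume that $A'_0(1)=I$.

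The trace $\ZZ[\zeta]\to\OO$ is onto, so every hermitian matrix over $\La$ has the form $B+B^*$, with $B$ upper triangular. Write $A'=I+B+B^*$ in this way. As $p$ is odd, $B_0(1)=0$. Hence the entries of $B$ lift to the augmentation ideal of $\ZZ[\Ga]$. Since $x$ normally generates $\Ga$, this ideal is additively generated by the elements $\gamma(1-x)\gamma'$ with $\gamma,\gamma'\in\Ga$.

\begin{claim}
There is a link $J\subset X_{K_m}$ with null-homotopic components which is a $(+1)$-framed unlink in $S^3$ and whose equivariant linking matrix maps to $A'$.
\end{claim}

Start with a $(+1)$-framed unlink in a small ball. Its matrix is $I$. It suffices to describe a move that adds $\pm\gamma(1-x)\gamma'$ to the entry $(i,j)$ and its conjugate to the entry $(j,i)$, where $i=j$ is allowed.

Push a finger of $J_j$ to a point near $K_m$. Choose a ball that meets $K_m$ and $J_j$ in two parallel arcs. In this ball let $c$ be a curve in Borromean position with the two arcs. Then $c$ bounds a disc missing $J$. It also bounds a disc missing $K_m$, which meets $J_j$ in two points of opposite sign whose group elements differ by a meridian of $K_m$. Band $J_i$ to $c$ by a band that avoids the interiors of both discs.

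The first disc shows that the framed link is unchanged in $S^3$. The second shows that $J_i$ remains null-homotopic and that the matrix changes as required. The elements $\gamma$ and $\gamma'$ record the paths of the band and the finger, and can be chosen freely. The sign is set by the orientation of $c$. This proves the claim.

Surgery on $J$ returns $S^3$ and turns $K_m$ into a colored knot $K$. The longitude is preserved, since each component of $J$ has linking number zero with $K_m$. By Lemma~\ref{lem:surgery} we have $\tau(M_K;\Phi)\doteq\Nrd A$ and $e_K=\pm\det A_0$. So $h_{K,\al}=\Nrd A$. \qed

\subsection{Proof of Corollary~\ref{cor:field}}

Choose distinct primes $q_1,\dots,q_r\equiv1\bmod p$. Choose $\beta_i\in\de\ZZ[\zeta]$ with valuation one at one prime above $q_i$ and valuation zero at all other primes above $q_1\cdots q_r$. Put $\nu_i=\beta_i\bar\beta_i$. These elements are independent in $F^\times/F^{\times2}$. The Galois conjugates of all the $\nu_i^{\pm1}$ are distinct and different from $1$.

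Apply Theorem~\ref{thm:herm} to the diagonal matrix with entries $\ep$ and $(1-\beta_ix)(1-\beta_ix)^*$. We get a colored knot with
\[ h_{K,\al}=\ep^2\prod_i(1-\nu_is)(1-\nu_is^{-1}).\]
By \eqref{eq:total}, $\sqrt{\nu_i}$ is a simple root of $f(t)f(-t)$. So exactly one of $\pm\sqrt{\nu_i}$ is a root of $f$. If the coefficients of $f$ generate a number field $k$, this forces $\sqrt{\nu_i}\in kF$. Hence $[k:\QQ]\ge[kF:F]\ge2^r$. \qed

%==========================================================
\section{Reduced norms of hermitian matrices}\label{sec:alg}

A hat denotes extension of scalars from $\OO$ to its completion $\hat\OO$. We write $\hat\OO_E=\ZZ_p[\zeta]$, $N=N_{E/F}$ and $z=x+x^{-1}$, so that $z^2=u$. The ring $\HH=R/(s+1)$ is the totally definite quaternion algebra $(\de^2,-1)$ over $F$, and $*$ induces its standard involution. The algebra $\hat\HH$ is a division algebra if and only if $p\equiv3\bmod4$.

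\subsection{The conditions are necessary}

Let $h=\Nrd A$ with $A$ as in Theorem~\ref{thm:herm}. By \eqref{eq:nrd}, $h$ is a polynomial $g(u)$. It satisfies (3), because $\det A_0$ is a nonzero polynomial in $t+t^{-1}$. Row operations over the Euclidean ring $R$ make $A$ triangular. So $h$ is the reduced norm of one element of $R$, which is (1).

For (2), localize $R$ at $s+1$. The result is a local ring with residue ring $\HH$. Splitting off vectors of unit length shows that $A$ is congruent over it to
\[ \diag(a_1,\dots,a_r)\oplus(s-s^{-1})A',\]
where each $a_i$ reduces to an element of $F^\times$ and $A'$ is skew-hermitian. A congruence changes $\Nrd A$ by a function whose value at $s=-1$ is a nonzero square. So $g(0)$ is a square.

Suppose that $g(0)=0\ne g'(0)$. Since $(s-s^{-1})^2=u(u-4)$, the block $A'$ has size one and reduces to a pure quaternion $q\neq0$. Up to squares, $g'(0)=-\Nrd q=q^2$. This is not a square in $\hat F$ if $\hat\HH$ is a division algebra.

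\subsection{Modules, forms and frames}\label{sec:frames}

Except for Lemma~\ref{lem:lattice}, which is local, this subsection applies over both $F$ and $\hat F$.

A \emph{module} is a left $R$-module of finite dimension over $E$, that is, a vector space $V$ with an antilinear automorphism $x$. Its \emph{order} is the characteristic polynomial of $s=x^2$, taken up to units of $F[s^{\pm1}]$. If $U$ is the matrix of $x$, then $x-U$ presents $V$ and $\Nrd(x-U)=\det(U\bar U-s)$. By the Euclidean algorithm, the reduced norm of any square presentation matrix is the order.

Let $\Pi\in F[s]$ be irreducible with a root $\theta\ne0$. Then $R/(\Pi)$ is the quaternion algebra $(\de^2,\theta)$ over $F(\theta)$. It has a unique simple module, of order $\Pi$ if the algebra splits and of order $\Pi^2$ otherwise. So a semisimple module is determined by its order. Since $\Nrd x=-s$ and $\Nrd a=N(a)$ for $a\in E$, we obtain the following lemma.

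\begin{lemma}\label{lem:norm}
A nonzero $h\in F[s^{\pm1}]$ satisfies \textup{(1)} if and only if its top term is $\nu(-s)^n$ with $\nu\in N(E^\times)$ and $(\de^2,\theta)$ splits over $F(\theta)$ for every nonzero root $\theta$ of odd multiplicity. In that case there is a semisimple module of order $h$.
\end{lemma}

A \emph{form} on a module is a skew-hermitian pairing $\om$, linear in the first variable, with $\om(xv,xw)=\overline{\om(v,w)}$. We write $\det\om$ for its Gram determinant. There are two basic examples.
\begin{itemize}
\item If $W^\vee$ is the antidual of $W$, then $W^\vee\oplus W$ has a form for which both summands are isotropic. The order of $W^\vee$ is the reciprocal of the order of $W$.
\item For a pure quaternion $q$, let $\om_q(\mu,\nu)$ be the $E$-component of $\mu q\nu^*\in\HH=E\oplus Ex$. Every form on $\HH$ is of this type, and $\det\om_q=\Nrd q$ in the basis $1,x$.
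\end{itemize}

\begin{lemma}\label{lem:pf}
Let $\om$ be a form on a module whose order is a polynomial in $u$. Then $\beta(v,w)=\om(v,zw)$ is $E$-bilinear and alternating, and in any basis
\[ \det\om\cdot\det(1+s)=N(\Pf\beta).\]
\end{lemma}

\begin{proof}
The first assertion follows from $\om(w,xv)=-\om(v,x^{-1}w)$. The dimension is even and $N(\det U)=\det s=1$. Since $z=(1+s^{-1})x$, we get $\Pf(\beta)^2=\det\om\cdot\det(1+s)\cdot\overline{\det U}$. Since $\beta(xv,xw)=\overline{\beta(v,w)}$, we get $\overline{\Pf\beta}=\det U\cdot\Pf\beta$. Combine the two equations.
\end{proof}

A \emph{frame} for $\om$ is a basis $v=(v_1,\dots,v_n)$, $w=(w_1,\dots,w_n)$ of $V$ with $\om(v,v)=\om(w,w)=0$ and $\om(v,xw)=I$. Thus $(v,xw)$ is a hyperbolic basis. Regard $v$ and $w$ as columns and write
\[ xw=Pv+Qw,\qquad x^{-1}v=Q'v+Sw,\qquad G=\om(v,w).\]
From $\om(v,xw)=\om(x^{-1}v,w)=I$ we get $GQ^*=Q'G=I$, so $Q'=Q^*$. Then $\om(xw,xw)=P-P^*$ and $\om(x^{-1}v,x^{-1}v)=S^*-S$, and both of these vanish. Therefore
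\begin{equation}\label{eq:A}
A=\begin{bmatrix}P&Q-x\\ Q^*-x^{-1}&S\end{bmatrix}
\end{equation}
is hermitian. It presents $V$: since $Q$ is invertible, its relations express $x^{\pm1}v$ and $x^{\pm1}w$ in terms of $v$ and $w$.

We call the frame \emph{good} if $P,Q,S$ are integral at $\pp$ and $\det A_0(1)\ne0$. An orthogonal sum of forms with good frames has a good frame. Over $\hat F$, we call an $\hat\OO_E$-lattice $L$ \emph{good} if it is self-dual for $\om$, if $xL=L$, and if $x-1$ is invertible on $L/\de L$.

\begin{lemma}\label{lem:lattice}
If a module over $\hat R$ has a form with a good lattice, then the semisimple module of the same order has a form with a good frame.
\end{lemma}

\begin{proof}
If there is no nonzero isotropic submodule, then every submodule has an orthogonal complement, so the module is semisimple. Otherwise let $W$ be a simple isotropic submodule and $L_1=L\cap W$. The lattices $L_1^\vee\oplus L_1\subset W^\vee\oplus W$ and $(L\cap W^\perp)/L_1\subset W^\perp/W$ are self-dual. Modulo $\de$ they have together the same composition factors as $L/\de L$, so they are good. By induction on the dimension we may assume that the module is semisimple.

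The space $L/\de L$ is symplectic over $\FF_p$. Choose a Lagrangian $\mathcal L$ in it, and a common Lagrangian complement $\mathcal L'$ of $\mathcal L$ and $x\mathcal L$. Choose a symplectic basis adapted to $\mathcal L'\oplus x\mathcal L$. As $p$ is odd, it lifts to a hyperbolic basis $(v,xw)$ of $L$. Then $(v,w)$ is also a basis of $L$, so $P,Q,S$ and $G$ are integral. The matrix $A_0$ presents $L/\de L$, so $\det A_0(1)\neq0$.
\end{proof}

\subsection{The local problem}

From now on $h=g(u)$ satisfies (1)--(3), and $V$ is the semisimple module of order $h$.

\begin{prop}\label{prop:local}
The module $\hat V$ has a form with a good frame.
\end{prop}

\begin{proof}
By Hensel's lemma, $g=g_\infty\prod_jg_j$ over $\hat\OO$. Here $g_\infty$ is constant modulo $\pp$, each $g_j$ is monic in $-u$, and the reductions of the $g_j$ are, up to sign, powers of distinct irreducible polynomials. Let $u_j\in\overline\FF_p$ be a root of the reduction of $g_j$, and put $k_j=\FF_p(u_j)$.

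By (3), $g_j(z^2)\equiv e_j(z)e_j(-z)$ for a monic $e_j\in\FF_p[z]$, and $g_\infty$ reduces to a nonzero square. So $g_\infty(0)$, and each $g_j(0)$ with $u_j\ne0$, is the square of a unit. Hence a factor with $u_j=0$ inherits condition (2), with $\hat F$ in place of $F$. In particular every $g_j(0)$ is a square.

The module $\hat V$ is the sum of semisimple modules $V_\infty$ and $V_j$ of orders $g_\infty$ and $g_j$. It suffices to treat each summand. The following three cases cover all of them.

\medskip\noindent
\emph{Case 1: $j=\infty$, or $u_j(u_j-4)$ is a nonzero square in $k_j$.}
If $j=\infty$, let $W\subset V_j$ be the summand on which the eigenvalues of $s$ reduce to $0$. Otherwise $s+2+s^{-1}=u_j$ has two roots $\theta\ne\theta^{-1}$ in $k_j$, and they are not conjugate over $\FF_p$. In that case let $W$ be the summand on which the eigenvalues of $s$ reduce to conjugates of $\theta$.

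Comparing orders gives $V_j\cong W^\vee\oplus W$. Since $s$ has integral eigenvalues on $W$, there is a lattice in $W$ that $x$ maps into itself. Let $w$ be a basis of it, and let $v$ be the basis of $W^\vee$ dual to $xw$. This is a frame with $P=S=0$ and $Q$ integral. It is good, because $Q_0^2$ does not have the eigenvalue $1$.

\medskip\noindent
\emph{Case 2: $u_j$ or $u_j-4$ is a nonzero square in $k_j$.}

\begin{claim}
There is a hermitian $\la\in\hat\La$ with $\Nrd\la\equiv g_j\bmod g_j^2$ and $\la_0(1)\ne0$.
\end{claim}

If $u_j$ is a nonzero square, then Hensel's lemma gives $g_j(z^2)=a(z)a(-z)$ with $a\in\hat\OO[z]$, where the two factors are coprime modulo $\pp$. After exchanging them if necessary, $a(2)$ is a unit. Take $\la=a(z)$.

Now suppose that $u_j-4$ is a nonzero square. Since $g_j(0)$ is a square, $e_j$ has a lift $a\in\hat\OO[z]$ with $a(0)^2=g_j(0)$. Then $g_j-a(z)a(-z)=\de^2uc$ for some $c\in\hat\OO[u]$. For $b_0,b_1\in\hat\OO[u]$ the element
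\[ \la=a(z)+b_0\de z+b_1\de(s-s^{-1})\]
is hermitian, and
\[ \Nrd\la=a(z)a(-z)+\de^2u\big(b_0^2-(u-4)b_1^2\big).\]
In the complete local ring $\hat\OO[u]/(g_j^2)$, the element $u-4$ is the square of a unit. So we can solve $b_0^2-(u-4)b_1^2=c$ there. Finally $\la_0(1)=e_j(2)\ne0$, as $u_j\ne4$. This proves the claim.

Put $\La_j=\hat\La/(g_j)$ and $L=\La_j/\La_j\la$. For $\mu\in\hat\La$, expand $\mu/g_j$ in ascending and in descending powers of $x$, and let $\tr\mu$ be the difference of the constant terms. This vanishes on $(g_j)$, and
\[ \tr(\mu^*)=-\overline{\tr\mu},\qquad \tr(x\mu x^{-1})=\overline{\tr\mu}.\]
If $d=\deg g_j$, then $\La_j$ is free of rank $4d$, with $\tr x^i=0$ for $|i|<2d$ and $\tr x^{2d}=\pm1$. So $\tr(\mu\nu^*)$ is a perfect form on $\La_j$.

Let $\la^c$ be the quaternion conjugate of $\la$. It is hermitian, and $\la\la^c=\la^c\la=g_jg^\circ$ with $g^\circ\equiv1\bmod g_j$. If $\mu\la^c=\nu g_j$ in $\hat\La$, then $\mu g^\circ=\nu\la$. So right multiplication by $\la^c$ on $\La_j$ has kernel $\La_j\la$. By symmetry its image $\La_j\la^c$ is the kernel of right multiplication by $\la$, and is therefore a direct summand over $\hat\OO_E$. The map is self-adjoint, so $\tr(\mu\la^c\nu^*)$ is a perfect form on $L$.

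The module $L\otimes\QQ$ is the $g_j$-primary part of $\hat R/\hat R\la$, so it has order $g_j$. The space $L/\de L$ is a quotient of $\FF_p[t^{\pm1}]/(\la_0)$. Hence $L$ is a good lattice, and Lemma~\ref{lem:lattice} applies.

\medskip\noindent
\emph{Case 3: $u_j=0$ and $p\equiv3\bmod4$.}
Here $1+s$ is topologically nilpotent on $V_j$, so the binomial series defines $(-s)^{-1/2}$. The operator $\ii=(-s)^{-1/2}x$ is antilinear and $\ii^2=-1$. It makes $V_j$ a vector space over the division algebra $\hat\HH$. Every form satisfies $\om(\ii v,\ii w)=\overline{\om(v,w)}$.

Call an $\hat E$-basis \emph{adapted} if it has the shape $v_1,\ii v_1,\dots,v_n,\ii v_n$. A change of adapted basis has determinant in $\hat F$, since this determinant is a reduced norm. So $\det\om$, computed in an adapted basis, is well defined modulo squares.

\begin{claim}
$V_j$ has a nondegenerate form whose determinant in an adapted basis is a square.
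\end{claim}

Write $g_j=(-u)^kg_1$ with $g_1(0)\ne0$. Then $V_j=\hat\HH^k\oplus V'$, and $1+s$ has determinant $g_1(0)$ on $V'$. The module $V'$ is a sum of modules $W^\vee\oplus W$ and of simple modules $W\cong W^\vee$. In the latter case the isomorphism is an invariant sesquilinear pairing. Either its skew-hermitian part, or $s-s^{-1}$ times its hermitian part, is a nondegenerate form. So $V'$ has a nondegenerate form $\om'$.

The alternating form $\beta$ of Lemma~\ref{lem:pf} satisfies $\beta(\ii v,\ii w)=\overline{\beta(v,w)}$. In an adapted basis the matrix of $\ii$ has determinant $1$, so $\Pf\beta\in\hat F$. Hence $\det\om'=g_1(0)$ modulo squares.

It remains to find pure quaternions $q_1,\dots,q_k$ such that $g_1(0)\prod\Nrd q_i$ is a square. Every quadratic extension of $\hat F$ embeds in $\hat\HH$, so $\Nrd q=-q^2$ takes every square class except that of $-1$. For $k\ge2$ the product therefore takes all four classes. For $k=0$ and $k=1$ what we need is exactly condition (2). This proves the claim.

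Fix such a form $\om$. Let $L$ be maximal among the lattices with $xL=L$ on which $\om$ is integral. Let $L^\#$ be its dual and $T=L^\#/L$. If $\de^mT=0$ with $m\ge2$, then $\om$ is integral on $L+\de^{m-1}L^\#$. So $\de T=0$ by maximality. The pairing $b=\de\om\bmod\de$ is a nondegenerate symmetric form on $T$, and $b(xv,xw)=-b(v,w)$. By maximality, $T$ has no nonzero $x$-invariant isotropic subspace.

The operator $1+s$ is nilpotent on $T$. If it were nonzero, the image of its last nonzero power would be such a subspace. So $x^2=-1$ on $T$, and $x$ is self-adjoint. Thus $b$ is the trace of an anisotropic symmetric form over $\FF_p[x]=\FF_{p^2}$. It follows that $\dim T\in\{0,2,4\}$.

The lattice $L$ is free over the maximal order $\hat\OO_E\oplus\hat\OO_E\ii$, so it has an adapted basis. Norms of units are squares, so $\det\om$ is a square in every basis of $L$. Split $L=L_0\perp L_1$ with $L_0$ self-dual and $L_1^\#=\de^{-1}L_1$. The determinant of $L_0$ is a square, because its reduction is alternating. The determinant of $L_1$ is $\de^{\dim T}$ times a unit that reduces to $\det b$. Hence $4$ divides $\dim T$, and $\det b$ is a square.

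An anisotropic binary form over $\FF_{p^2}$ has a nonsquare determinant. The norm of this determinant is a nonsquare in $\FF_p$, and modulo squares it is the determinant of the trace form. This rules out $\dim T=4$. So $T=0$ and $L$ is self-dual. It is good since $s$ is $-1$ plus a nilpotent modulo $\de$, and Lemma~\ref{lem:lattice} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to prove the converse. The forms on $V$ make up a vector space over $F$, which is dense in the space of forms on $\hat V$. The forms on $\hat V$ that have a good frame make up an open set. Indeed, a hyperbolic basis can be perturbed along with the form, and $P,Q,S$ depend continuously on the basis. By Proposition~\ref{prop:local} there is a form $\om$ on $V$ that has a good frame over $\hat F$.

\begin{claim}
We can choose $\om$ to be hyperbolic over $F$.
\end{claim}

Hermitian forms over $E$ are classified by their rank, their signatures and their determinant modulo $N(E^\times)$ \cite[Chapter~10]{Sch85}. At each real place, $x$ reverses the sign of the hermitian form $\de\om$. So all signatures vanish, on $V$ and on any nondegenerate submodule. It therefore suffices to arrange that $\det\om\in N(E^\times)$.

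Suppose that $g(0)\neq0$. With $\nu$ as in Lemma~\ref{lem:norm} we have $g(0)=\nu\det(1+s)$. By (2), $\det(1+s)$ is a norm. By Lemma~\ref{lem:pf}, so is $\det\om$.

Suppose that $g(0)=0$. Then $\om$ is nondegenerate on $\ker(1+s)\ne0$, so we can split $(V,\om)=(\HH,\om_q)\perp V''$. The determinant $c$ of $V''$ is totally positive, because $V''$ has signature zero. As $\om$ is hyperbolic over $\hat F$, we have $c\Nrd q=N(\gamma)$ for some $\gamma\in\hat E$. The quadratic form $c\Nrd q-N(\gamma)$ over $F$ has five variables and is indefinite at every real place. By the Hasse-Minkowski theorem it is isotropic, and so its zeros over $F$ are dense in its zeros over $\hat F$. Hence a $\pp$-adically small change of $q$ makes $\det\om$ a norm. This proves the claim.

The hyperbolic bases of $(V,\om)$ form one orbit of its unitary group. This group satisfies weak approximation, by the Cayley transform. So these bases are dense among the hyperbolic bases of $\hat V$, and $(V,\om)$ has a good frame over $F$.

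The corresponding matrix \eqref{eq:A} is hermitian and presents $V$. Its reduced norm is thus $h$ times a unit of $F[s^{\pm1}]$, and this unit is constant by symmetry. Multiply the matrix by an integer prime to $p$ to clear its denominators. Then add one integer diagonal entry to arrange that $\det A_0(1)=1/4$. Theorem~\ref{thm:herm} now provides the knot. \qed

\subsection{Proof of Proposition~\ref{prop:const}}

We have $g(0)=g(4)=1$, and $g(u)\ge1$ for all real $u\le4$. Modulo $3$ we have $g\equiv(u+1)^6$. So (2) holds, and (3) holds exactly for $e=\pm(z^2+1)^3$. The minus sign gives $e(2)=1=1/4$.

For (1) we use Lemma~\ref{lem:norm}. The top term of $h$ is $s^6$, and every root $\theta$ is an algebraic unit. The algebra $(-3,\theta)$ splits at the real places of $\QQ(\theta)$, since the real roots are positive. It splits at finite places not above $3$, since $\theta$ is a unit and $\sqrt{-3}$ generates an unramified extension there. At places above $3$ we have $\theta^2\equiv-1$, so $\theta$ reduces to a square in $\FF_9$. Hence the algebra splits.

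Now suppose that $h=\Nrd A$ for a hermitian $n\times n$ matrix $A$ over $\La$. For $|t|=1$ we have $0\le u\le4$, so the hermitian matrix $\Phi(A)$ is nonsingular. Its number of negative eigenvalues is therefore constant on the unit circle. We compute it modulo $4$ in two ways.

At $t=i$ we work over the localization of $\La/(s+1)$ at $3$. This is a local ring with residue field $\FF_9$, so $CAC^*=\diag(a_1,\dots,a_n)$ for some invertible $C$ and $a_j\in\ZZ_{(3)}^\times$. If $k$ of the $a_j$ are negative, then $\Phi(A)$ has $2k$ negative eigenvalues. Since $\Nrd A=g(0)=1$ and $\Nrd C>0$, we get $\prod a_j=(-1)^k\Nrd C$. Reducing modulo $\de$ and using \eqref{eq:nrd} gives
\[ \det A_0(i)=(-1)^k .\]

At $t=1$ we let $\La$ act on $\ZZ[\zeta]$, with $x$ acting by conjugation. Then $\operatorname{Tr}_{E/\QQ}(\bar v^{T}Aw)$ is a symmetric form on $\ZZ[\zeta]^n$ of signature $2n-4k$. It is even, because $A$ has the form $B+B^*$. Since $g(4)=1$, the dual lattice is $\de^{-1}\ZZ[\zeta]^n$. As $x$ anticommutes with $\de$, the discriminant form on $\FF_3^n$ is $\frac23A_0(-1)$.

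Milgram's formula \cite[Appendix~4]{MH73} says that the normalized Gauss sum of this form equals $e^{2\pi i(2n-4k)/8}$. This Gauss sum is the Legendre symbol of $\det A_0(-1)$ times the Gauss sum for $A=I$, which is $e^{2\pi i\cdot2n/8}$. Hence
\[ \det A_0(-1)=(-1)^k .\]

But $\det A_0=\pm(z^2+1)^3$ with $z=t+t^{-1}$, and this takes opposite values in $\FF_3$ at $z=0$ and $z=-2$. So no such $A$ exists, and Theorem~\ref{thm:herm} completes the proof. \qed

\begin{thebibliography}{HLN06}

\bibitem[AV23]{AV23} A. Abdurrahman and A. Venkatesh, \emph{Symplectic $L$-functions and symplectic Reidemeister torsion (mod squares)}, arXiv:2303.13436.

\bibitem[BT20]{BT20} E. Bayer-Fluckiger and L. Taelman, \emph{Automorphisms of even unimodular lattices and equivariant Witt groups}, J. Eur. Math. Soc. 22 (2020).

\bibitem[BF14]{BF14} H. U. Boden and S. Friedl, \emph{Metabelian $\mathrm{SL}(n,\CC)$ representations of knot groups IV: twisted Alexander polynomials}, Math. Proc. Cambridge Philos. Soc. 156 (2014), arXiv:1209.4244.

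\bibitem[FV10]{FV10} S. Friedl and S. Vidussi, \emph{A survey of twisted Alexander polynomials}, in: The Mathematics of Knots, Springer, 45--94, arXiv:0905.0591.

\bibitem[HKL10]{HKL10} C. Herald, P. Kirk and C. Livingston, \emph{Metabelian representations, twisted Alexander polynomials, knot slicing, and mutation}, Math. Z. 265 (2010).

\bibitem[HLN06]{HLN06} J. A. Hillman, C. Livingston and S. Naik, \emph{Twisted Alexander polynomials of periodic knots}, Algebr. Geom. Topol. 6 (2006), 145--169.

\bibitem[HM09]{HM09} M. Hirasawa and K. Murasugi, \emph{Twisted Alexander polynomials of 2-bridge knots associated to metacyclic representations}, arXiv:0903.0147.

\bibitem[HM18]{HM18} M. Hirasawa and K. Murasugi, \emph{Twisted Alexander polynomials of 2-bridge knots associated to dihedral representations}, J. Knot Theory Ramifications 27 (2018), 1850015.

\bibitem[HS13]{HS13} J. Hoste and P. D. Shanahan, \emph{Twisted Alexander polynomials of 2-bridge knots}, J. Knot Theory Ramifications 22 (2013), 1250138.

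\bibitem[IMS26]{IMS26} K. Ishikawa, T. Morifuji and M. Suzuki, \emph{Twisted Alexander polynomials of a knot for group extensions}, arXiv:2605.13288.

\bibitem[KM09]{KM09} A. Kricker and D. Moskovich, \emph{Surgery presentations of coloured knots and of their covering links}, Algebr. Geom. Topol. 9 (2009), arXiv:0805.2307.

\bibitem[Le65]{Le65} J. Levine, \emph{A characterization of knot polynomials}, Topology 4 (1965), 135--141.

\bibitem[LW08]{LW08} R. A. Litherland and S. D. Wallace, \emph{Surgery description of colored knots}, Algebr. Geom. Topol. 8 (2008).

\bibitem[MH73]{MH73} J. Milnor and D. Husemoller, \emph{Symmetric Bilinear Forms}, Springer, 1973.

\bibitem[Mu71]{Mu71} K. Murasugi, \emph{On periodic knots}, Comment. Math. Helv. 46 (1971), 162--174.

\bibitem[Sch85]{Sch85} W. Scharlau, \emph{Quadratic and Hermitian Forms}, Springer, 1985.

\bibitem[Tu01]{Tu01} V. Turaev, \emph{Introduction to Combinatorial Torsions}, Birkh\"auser, 2001.

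\bibitem[Wa94]{Wa94} M. Wada, \emph{Twisted Alexander polynomial for finitely presentable groups}, Topology 33 (1994), 241--256.

\end{thebibliography}
\end{document}
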